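\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\newtheorem{Corollary}[Theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{\sc Definition}
\newtheorem{Example}[Theorem]{\sc Example}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\clq}{\mathcal{Q}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\clk}{\mathcal{K}}
\newcommand{\cll}{\mathcal{L}}
\newcommand{\clm}{\mathcal{M}}
\newcommand{\cln}{\mathcal{N}}
\newcommand{\cls}{\mathcal{S}}
\newcommand{\ot}{\otimes}
\newcommand{\ov}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Boundary representations for quotient modules]
{Boundary representations for quotient modules of $H^2(\mathbb{D}^n)$:
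inner functions and algebraic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\theta$ be a non-constant inner function on $\D^n$, $n\ge1$, and let
$\clq_\theta=H^2(\D^n)\ominus\theta H^2(\D^n)$. We prove that the identity
representation of $C^*(\clq_\theta)$ is a boundary representation if and only
if $\theta$ depends on all $n$ variables and continues analytically to some
point of $\T^n$. This extends Arveson's one variable theorem to every
dimension and determines the $C^*$-envelope for every $\theta$. We also solve
the same problem for all quotients of $H^2(\D^2)$ by polynomial ideals. For a
non-zero ideal, the identity representation fails to be a boundary
representation exactly when the ideal defines the pull-back, under a pair of
finite Blaschke products, of the graph of a self-map of the disc or of a curve
that we call a lens. Essential normality is not assumed.
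\end{abstract}

\maketitle

\section{Introduction}

This paper deals with boundary representations for quotient modules of the
Hardy module $H^2(\D^n)$. Write $M_1,\dots,M_n$ for the operators of
multiplication by the coordinate functions. A \emph{quotient module} is a
non-zero closed subspace $\clq\subseteq H^2(\D^n)$ that is invariant under
every $M_i^*$. It carries the commuting contractions
\[
C=(C_1,\dots,C_n),\qquad C_i=P_{\clq}M_i|_{\clq},
\]
which generate a unital norm closed algebra $B(\clq)$ and a unital
$C^*$-algebra $C^*(\clq)$. The two most studied families are the
\emph{Beurling type} modules $\clq_\theta=H^2(\D^n)\ominus\theta H^2(\D^n)$,
with $\theta$ a non-constant inner function, and the \emph{algebraic} modules
$[I]^\perp$, where $[I]$ is the closure of a polynomial ideal $I$. When $I$ is
generated by $p$ we write $[p]$ and $\clq_p=[p]^\perp$.

Following Arveson \cite{Arv1}, an irreducible representation of $C^*(\clq)$ is
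a \emph{boundary representation} for $B(\clq)$ if it is the only completely
positive extension of its restriction to $B(\clq)$. The algebra $C^*(\clq)$
always contains the compact operators. Its identity representation is
therefore a boundary representation precisely when the Shilov ideal is
trivial, that is, when $C^*(\clq)$ is the $C^*$-envelope of $B(\clq)$. We call
$\clq$ \emph{exceptional} if the identity representation is \emph{not} a
boundary representation. The problem is to find the exceptional modules.

For an inner function $\theta$ on $\D^n$, let $Z_\theta$ be the set of points
of $\T^n$ to which $\theta$ has no analytic continuation. In one variable the
answer goes back to \cite{Arv1,Arv2}.

\begin{Theorem}[\textsf{Arveson}]
For $n=1$, the module $\clq_\theta$ is exceptional if and only if
$Z_\theta=\T$.
\end{Theorem}

In two variables there are the following results from \cite{GW} and
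\cite[Theorem 5.4]{DGS}. Both concern modules that are essentially normal,
meaning that all the commutators $[C_i,C_j^*]$ are compact.

\begin{Theorem}[\textsf{Guo and Wang}]
Let $\theta$ be a rational inner function on $\D^2$ of degree at most $(1,1)$.
Then $\clq_\theta$ is exceptional if and only if $\theta$ is a Blaschke factor
in one of the variables.
\end{Theorem}

\begin{Theorem}[\textsf{Das, Gorai and Sarkar}]
Let $p\in\C[z,w]$ be homogeneous, with $\clq_p$ essentially normal. If $p$ is
linear then $\clq_p$ is exceptional. If $\clq_p$ is exceptional, then $p$ is
linear or a multiple of $z^m-\alpha w^m$ with $|\alpha|=1$.
\end{Theorem}

The case $z^m-\alpha w^m$, $m\ge2$, is posed as a question in \cite{DGS},
where doubly commuting quotient modules are also treated. Wang and Zhao
\cite{WZ1} studied boundary representations for homogeneous ideals whose zero
variety is distinguished. For related results on the ball see \cite{KS,CT}.
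Essential normality itself is now well understood: it has been characterized
for homogeneous ideals in all dimensions \cite{WZ2} and, very recently, for
all ideals in two variables \cite{GWZ}. We know of no comparable theorem for
boundary representations, not even for rational inner functions on the bidisc.

We prove two such theorems. The first (Theorem~\ref{thm-inner}) covers all
inner functions in all dimensions: $\clq_\theta$ is exceptional if and only if
$Z_\theta=\T^n$ or $\theta$ is independent of one of the variables. The second
(Theorem~\ref{thm-alg}) lists the exceptional algebraic quotient modules of
$H^2(\D^2)$. Apart from $H^2(\D^2)$ itself they come from two families of
curves. One consists, up to a change in the order of the variables, of the
curves $\psi(w)=g(z)$, where $\psi$ is a finite Blaschke product and $g$ is a
holomorphic self-map of $\D$. The other is built from curves that we call
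lenses, and it is governed by inequalities. For example, if $0<|c|<2$ then
\[
\clq_{z-w-c}\ \text{ is exceptional}\quad\Longleftrightarrow\quad
|c|\le\sqrt2 .
\]
Among distinguished varieties in the sense of \cite{AM}, the exceptional ones
are exactly the curves $\varphi(z)=\psi(w)$, with $\varphi,\psi$ finite
Blaschke products, whose quotient modules were considered by Clark \cite{Cl2}.

The earlier results in two variables use the commutativity of $C^*(\clq)$
modulo the compact operators, which fails in general. We show instead that an
exceptional module has an isometric dilation of a special kind, and that such
dilations are very rigid. Several ingredients are borrowed. The invariant
subspaces of $\clq_\theta$ in Section~3 are those used for Agler
decompositions in \cite{BSV,BK}. Lemma~\ref{lem-one-face} uses the function
model for a pair of commuting operators one of which is an isometry (compare
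\cite{AM}), and the rank one perturbations of Clark \cite{Cl1}.

Section~2 collects some preliminary facts. Section~3 treats Beurling type
quotient modules and Section~4 treats algebraic quotient modules of the
bidisc. In Section~5 we specialize to distinguished varieties, homogeneous
polynomials and lines.

\section{Preparatory results}

We write $k_\lambda$ for the (unnormalized) Szeg\"o kernel at $\lambda$, in
any number of variables, $\sigma$ for normalized Haar measure, and
$\|\cdot\|_e$ for the essential norm. The set $\N$ contains $0$. Standard
facts about dilations can be found in \cite{SNF}.

\begin{Lemma}\label{lem-criterion}
A quotient module $\clq$ is exceptional if and only if $\|f(C)\|=\|f(C)\|_e$
for every matrix-valued polynomial $f$.
\end{Lemma}

\begin{proof}
We have
\[
\sum_{\epsilon\in\{0,1\}^n}(-1)^{|\epsilon|}C^\epsilon C^{*\epsilon}
=P_\clq1\ot P_\clq1,
\]
and the vectors $f(C)P_\clq1=P_\clq f$, with $f$ a scalar polynomial, are
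dense in $\clq$. So $C^*(\clq)$ contains all compact operators. By Arveson's
boundary theorem \cite[Theorem 2.1.1]{Arv2}, $\clq$ is exceptional if and only
if the Calkin map is completely isometric on $B(\clq)+B(\clq)^*$. By
\cite[Proposition 1.2.8]{Arv1} it suffices to test this on $B(\clq)$.
\end{proof}

\begin{Lemma}\label{lem-dilation}
Let $\clq$ be exceptional. There are doubly commuting isometries
$W=(W_1,\dots,W_n)$ on a separable Hilbert space $\clh$, and an isometry
$V:\clq\to\clh$, such that for all polynomials $f$,
\begin{itemize}
\item[(a)] $V^*f(W)V=f(C)$;
\item[(b)] $\|f(W)^*V\|=\|f(C)\|$;
\item[(c)] $\prod_{i=1}^n(I-E_i)=0$, where $E_i$ is the projection onto the
unitary part of $W_i$.
\end{itemize}
The projections $E_i$ commute with each other and with every $W_j$.
\end{Lemma}

\begin{proof}
The inverse of the Calkin map on $B(\clq)$ is unital and completely
contractive. By Arveson's extension theorem there is a unital completely
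positive map $\Phi$ on $C^*(\clq)$ that fixes $B(\clq)$ and annihilates the
compact operators. The algebra $C^*(M_1,\dots,M_n)$ is the closed span of the
operators $M^\alpha M^{*\beta}$, which compress to $C^\alpha C^{*\beta}$.
Hence $A\mapsto\Phi(P_\clq A|_\clq)$ is a unital completely positive map on
this algebra which annihilates the compact operators. Let $V^*\pi(\cdot)V$ be
its minimal Stinespring representation, and put $W_i=\pi(M_i)$. Then (a)
holds, and (b) follows from $V^*f(W)f(W)^*V=\Phi(f(C)f(C)^*)$ together with
(a).

Since $\pi$ annihilates the compact operators, $\prod_i(I-W_iW_i^*)=0$. This
gives (c), because $I-E_i=\sum_{k\ge0}W_i^k(I-W_iW_i^*)W_i^{*k}$. The last
assertion follows from $E_i=\lim_kW_i^kW_i^{*k}$.
\end{proof}

We shall often use the following consequence of (a):
\begin{equation}\label{eq-isom}
y\in\clq,\quad z^\alpha y\in\clq\quad\Longrightarrow\quad
W^\alpha Vy=V(z^\alpha y).
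\end{equation}
Indeed $V^*W^\alpha Vy=z^\alpha y$ has the same norm as $W^\alpha Vy$.

The next lemma is a variant of a familiar dilation argument for cyclic
polynomials (compare \cite{NGN}).

\begin{Lemma}\label{lem-closure}
For $0\ne p\in\C[z,w]$, the submodule $[p]$ consists of all $f\in H^2(\D^2)$
such that $f/p$ is holomorphic on $\D^2$.
\end{Lemma}

\begin{proof}
Divisibility by $p$ is preserved under locally uniform limits, which gives one
inclusion. For the other, let $q\neq0$ be a polynomial in one variable of
degree at most $N$, and let $h$ be holomorphic on $\D$ with $qh\in H^2$. Put
$h_\rho(w)=h(\rho w)$ for $0<\rho<1$. Form $q^o$ from $q$ by replacing each
factor $w-a$, $|a|<1$, with $1-\bar aw$. On $\T$ we have
$|q|=|q^o|\le2^N|q^o_\rho|$, and $\|q^oh\|=\|qh\|$. Therefore
\[
\|qh_\rho\|\le2^N\|(q^oh)_\rho\|\le2^N\|qh\|.
\]
Now let $f=ph\in H^2(\D^2)$ with $h$ holomorphic. Apply this estimate on
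slices, in each variable in turn, and integrate. It follows that the functions
$p(z,w)h(\rho z,\rho w)\in[p]$ are bounded in $H^2(\D^2)$. They converge to
$f$ pointwise, hence weakly.
\end{proof}

\section{Boundary representations for Beurling type quotient modules}

\begin{Theorem}\label{thm-inner}
Let $\theta$ be a non-constant inner function on $\D^n$, $n\ge1$. The identity
representation of $C^*(\clq_\theta)$ is a boundary representation for
$B(\clq_\theta)$ if and only if $\theta$ depends on each of the variables
$z_1,\dots,z_n$ and $Z_\theta\ne\T^n$.
\end{Theorem}

The proof is based on the vectors
\[
x_j=M_j^*\theta=\bar z_j(\theta-\theta|_{z_j=0})\qquad(j=1,\dots,n).
\]
The Fourier coefficients of $\bar\theta x_j$ are supported in
$\{\alpha\in\Z^n:\alpha_j<0\}$. Hence $z^\beta x_j\in\clq_\theta$ whenever
$\beta\in\N^n$ and $\beta_j=0$. If $\theta$ depends on $z_j$, then $x_j$ is a
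non-zero function in $H^2(\D^n)$, so it is non-zero almost everywhere on
$\T^n$. The following lemma says that these vectors cannot distinguish an
arbitrary unitary dilation from the standard one.

\begin{Lemma}\label{lem-unique}
Suppose that $\theta$ depends on every variable. Let $U=(U_1,\dots,U_n)$ be
commuting unitaries on $\widehat\clh$, and let $V:\clq_\theta\to\widehat\clh$
be an isometry with $V^*U^\alpha V=C^\alpha$ for $\alpha\in\N^n$. Then there
is an isometry $\widehat V:L^2(\T^n)\to\widehat\clh$ such that, for all $j$,
\[
\widehat Vz_j=U_j\widehat V\qquad\text{and}\qquad\widehat Vx_j=Vx_j .
\]
\end{Lemma}

\begin{proof}
For $n=1$ this is the uniqueness of the minimal unitary dilation, so let
$n\ge2$. For $J\subseteq\{1,\dots,n\}$, let $\cll_J$ be the space of functions
in $L^2(\T^n)$ whose Fourier coefficients vanish unless $\alpha_i\ge0$ for all
$i\notin J$. Put $\clq_J=\cll_J\ominus\theta\cll_J$, so that
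$\clq_\emptyset=\clq_\theta$. Call an isometry $V':\clq_J\to\widehat\clh$
\emph{admissible} if $V'^*U^\alpha V'=P_{\clq_J}z^\alpha|_{\clq_J}$ for all
$\alpha\in\N^n$.

\smallskip
{\sf Step I:} \emph{If $V'$ is admissible on $\clq_J$ and $i\notin J$, there
is an admissible isometry on $\clq_{J\cup\{i\}}$ that agrees with $V'$ on the
intersection of the two spaces.}

The formula $V''(z_i^ky)=U_i^kV'y$, for $k\in\Z$ and $y\in\clq_J$, preserves
inner products. So it defines an isometry on $\bigvee_kz_i^k\clq_J$. Let
$\Pi_k$ be the projection onto $\bar z_i^k\clq_J$. Then
\[
\Pi_kV''^*U^\alpha V''\Pi_k=\Pi_kz^\alpha\Pi_k\qquad(\alpha\in\N^n).
\]
Moreover
$\Pi_k=P_{\bar z_i^k\cll_J}-\theta P_{\bar z_i^k\cll_J}\bar\theta$ converges
strongly to the projection onto $\clq_{J\cup\{i\}}$ as $k\to\infty$. Hence
$V''$ is defined on $\clq_{J\cup\{i\}}$ and is admissible there.

\smallskip
Fix $j\neq l$ and let $J$ be the complement of $\{j,l\}$. The vectors $x_j$
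and $x_l$ belong to $\clq_{J'}$ for every $J'\subseteq J$. By Step I there is
an admissible $V'$ on $\clq_J$ with $V'x_j=Vx_j$ and $V'x_l=Vx_l$. Let $N$ be
the space of all $x\in\cll_J$ such that the Fourier coefficients of
$\bar\theta x$ are supported in $\{\alpha_j<0\}$. Then
$x_j\in N\subseteq\clq_J$, and $N$ is invariant under $z_l$ and under
$z_i^{\pm1}$ for $i\in J$.

\smallskip
{\sf Step II:} \emph{The spaces $z_j^kN$, $k\ge0$, span $\cll_J$.}

Let $\cll'$ be the space of functions in $\cll_J$ that do not depend on $z_j$.
Let $\cls\subseteq\cll'$ be the closed span of the Taylor coefficients, with
respect to $z_j$, of the elements of $N$. If $x\in N$ then
$\bar z_j(x-x|_{z_j=0})\in N$. So all these coefficients lie in
$\sum_{k\ge0}z_j^kN$, and it is enough to show that $\cls=\cll'$.

The space $\cls$ is invariant under $z_l$, reduces $z_i$ for $i\in J$, and
contains a function that is non-zero almost everywhere. It is thus a direct
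integral, over $\T^J$, of non-zero shift invariant subspaces of $H^2(\D)$. The
fibres of $\cls\ominus z_l\cls$ are one dimensional; let $v$ be a measurable
unit section. By Beurling's theorem, $|v|=1$ almost everywhere and
$\cls=v\cll'$. For $x\in N$ it follows that $\bar vx\in\cll_J$. Since $v$ does
not depend on $z_j$, we get $\bar vx\in N$. Hence
$\cll'=\bar v\cls\subseteq\cls$.

\smallskip
{\sf Step III:} As in \eqref{eq-isom}, $U^\beta V'x=V'(z^\beta x)$ for
$x\in N$ and $\beta\in\N^n$ with $\beta_j=0$. Every $\gamma\in\Z^n$ with
$\gamma_j\ge0$ can be written as $\alpha-\beta$ with such a $\beta$ and with
$\alpha\in\N^n$. Therefore
\[
\la U^\gamma V'x,V'x'\ra=\la z^\gamma x,x'\ra\qquad(x,x'\in N).
\]
By complex conjugation the same holds when $\gamma_j<0$. So
$\widehat V(z^\gamma x)=U^\gamma V'x$ defines an isometry that intertwines
each $z_i$ with $U_i$. Its domain is all of $L^2(\T^n)$, since $x_j\ne0$
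almost everywhere.

For $x\in N$ and $k\ge0$ we have
$V'^*\widehat V(z_j^kx)=P_{\clq_J}(z_j^kx)$. By Step II,
$V'^*\widehat Vy=y$ for all $y\in\clq_J$. Comparing norms gives
$\widehat Vy=V'y$, and in particular $\widehat Vx_l=Vx_l$. Finally, an
intertwining isometry on $L^2(\T^n)$ is determined by its value at $x_j$. So
$\widehat V$ does not depend on $l$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-inner}]
Let $f$ be a matrix-valued polynomial. If $\theta$ is independent of $z_j$,
then $\clq_\theta$ is invariant under $z_j$. For vector-valued $y$ we have
$\|f(C)z_j^ky\|=\|f(C)y\|$, and $z_j^ky\to0$ weakly. So
$\|f(C)\|=\|f(C)\|_e$, and $\clq_\theta$ is exceptional.

Next let $\zeta\in Z_\theta$. If $|\theta|$ were bounded below near $\zeta$,
then $\theta$ and $1/\ov{\theta(1/\bar z_1,\dots,1/\bar z_n)}$ would be
bounded holomorphic functions on opposite wedges, with equal boundary values.
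The edge-of-the-wedge theorem \cite{Ru} would then continue $\theta$ to
$\zeta$. So there are points $\lambda\to\zeta$ along which
$\theta(\lambda)\to0$. The unit vectors $k_\lambda/\|k_\lambda\|$ tend weakly
to zero, and their distance from $\clq_\theta$ is $|\theta(\lambda)|$. Hence
$\|f(\zeta)\|\le\|f(C)\|_e$. If $Z_\theta=\T^n$ we obtain
\begin{equation}\label{eq-sup}
\|f(C)\|=\|f(C)\|_e=\sup_{\T^n}\|f\|,
\end{equation}
and again $\clq_\theta$ is exceptional.

For the converse, suppose that $\theta$ depends on every variable and that
$\zeta\in\T^n\setminus Z_\theta$. Put
\[
f(z)=\prod_{i=1}^n\frac{1+\bar\zeta_iz_i}{2},\qquad c=\|f(C)\|.
\]
Then $c<1$. Otherwise there are unit vectors $y_k\in\clq_\theta$ with
$\|fy_k\|\to1$, so that the measures $|y_k|^2d\sigma$ converge weakly to the
point mass at $\zeta$. As $\theta$ is continuous at $\zeta$, this gives
$0=\la\theta y_k,y_k\ra\to\theta(\zeta)$, which is impossible.

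Assume now that $\clq_\theta$ is exceptional, and take $W$, $V$ and $E_j$ from
Lemma~\ref{lem-dilation}. On each joint eigenspace of $E_1,\dots,E_n$, extend
$W$ to commuting unitaries. We obtain commuting unitaries $U$ on a space
$\widehat\clh\supseteq\clh$. The $E_j$ extend to projections that commute with
$U$ and still satisfy $\prod_j(I-E_j)=0$. Let $\widehat V$ be as in
Lemma~\ref{lem-unique}.

Fix $j$ and $k\ge1$. Let $\beta_j=0$ and $\beta_i=k$ for $i\ne j$. By
\eqref{eq-isom} and Lemma~\ref{lem-dilation}(b),
\[
\|f(W)^{*k}W^\beta E_jVx_j\|\le\|f(W)^{*k}V(z^\beta x_j)\|\le c^k\|x_j\|.
\]
The operator $W_j$ is unitary on $E_j\clh$, and $f^k$ has degree $k$ in each
variable. So the vector on the left equals $f(U)^{*k}U^\beta E_jVx_j$, and
\[
\|f(U)^kE_j\widehat Vx_j\|\le c^k\|x_j\|\qquad(k\ge1).
\]
Let $\chi$ be the indicator function of the non-empty open set
$\{|f|>c\}\subseteq\T^n$. By the spectral theorem,
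$E_j\widehat V(\chi x_j)=\chi(U)E_j\widehat Vx_j=0$. The functions
$z^\gamma\chi x_j$, $\gamma\in\Z^n$, span $\chi L^2(\T^n)$, so
$E_j\widehat V\chi=0$. This holds for every $j$. Thus
\[
\widehat V\chi=\prod_j(I-E_j)\widehat V\chi=0,
\]
a contradiction.
\end{proof}

\begin{Corollary}
Suppose that $\theta(z)=\theta'(z_1,\dots,z_k)$, where $\theta'$ depends on
all $k$ of its variables. The $C^*$-envelope of $B(\clq_\theta)$ is $C(\T^n)$
if $Z_\theta=\T^n$, and is $C^*(\clq_{\theta'})\ot C(\T^{n-k})$ otherwise.
\end{Corollary}

\begin{proof}
In the first case $B(\clq_\theta)$ is the polydisc algebra, by \eqref{eq-sup}.
In the second, it is completely isometric to the subalgebra
$B(\clq_{\theta'})\ot A(\D^{n-k})$ of $C^*(\clq_{\theta'})\ot C(\T^{n-k})$.
For $\zeta\in\T^{n-k}$, consider a completely positive map that agrees with
$\mathrm{id}\ot\mathrm{ev}_\zeta$ on this subalgebra. It has $C(\T^{n-k})$ in
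its multiplicative domain, and it is the identity on $C^*(\clq_{\theta'})$ by
Theorem~\ref{thm-inner}. So each $\mathrm{id}\ot\mathrm{ev}_\zeta$ is a
boundary representation. These representations separate points.
\end{proof}

\section{Boundary representations for algebraic quotient modules}

From now on $n=2$, the coordinates are $(z,w)$, and $Z(p)$ denotes the zero set
of $p$ in $\D^2$. As in \cite{GWZ}, a non-constant polynomial is
\emph{contracted} if each of its irreducible factors has a zero in $\D^2$. By
Lemma~\ref{lem-closure}, factors without zeros in $\D^2$ have no effect on
$[p]$. Finite Blaschke products are always understood to be non-constant.

\begin{Definition}
A \emph{lens} is a relatively closed subset of $\D^2$ of the form
\[
\Gamma=\{(z,w)\in\D^2:\ u(z)=v(w)\in\D\},
\]
where $u$ and $v$ are meromorphic functions on $\D$, each of which takes every
value in $\D$ exactly once.
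\end{Definition}

Thus a lens is a properly embedded disc $t\mapsto(\alpha(t),\beta(t))$, where
$\alpha=u^{-1}$ and $\beta=v^{-1}$ are univalent self-maps of $\D$.
Example~\ref{ex-line} explains the name.

\begin{Theorem}\label{thm-alg}
Let $I$ be a non-zero ideal of $\C[z,w]$ with $\clq=[I]^\perp\ne\{0\}$. The
identity representation of $C^*(\clq)$ fails to be a boundary representation
for $B(\clq)$ if and only if $[I]=[p]$ for a contracted polynomial $p$ with
one of the following properties.
\begin{itemize}
\item[(i)] After possibly interchanging $z$ and $w$, there are a finite
Blaschke product $\psi$ and a holomorphic map $g:\D\to\D$ such that
$p(z,w)/(\psi(w)-g(z))$ is holomorphic and zero-free on $\D^2$.
\item[(ii)] The polynomial $p$ is square-free, and there are finite Blaschke
products $\varphi,\psi$ and a lens $\Gamma$ such that
\[
Z(p)=\{(z,w)\in\D^2:(\varphi(z),\psi(w))\in\Gamma\}.
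\]
\end{itemize}
\end{Theorem}

The proof occupies the rest of this section. Let $p$ be contracted. For
$z\in\ov\D$ put
\[
\cln_z=\big(p(z,\cdot)H^2(\D)\big)^\perp,\qquad d(z)=\dim\cln_z .
\]
If $p(z,\cdot)\not\equiv0$, let $b_z$ be the monic polynomial whose zeros are
the zeros of $p(z,\cdot)$ in $\D$, with multiplicity, and let
$\tilde b_z(w)=w^{d(z)}\ov{b_z(1/\bar w)}$. Then
\begin{equation}\label{eq-fibre}
\cln_z=\{r/\tilde b_z:\ r\in\C[w],\ \deg r<d(z)\},
\end{equation}
and $d\ge d(z)$ near $z$. If $p(z,\cdot)\equiv0$, which can happen only for
$z\in\D$, then $d(z)=\infty$ and we put $\tilde b_z=1$. In either case
$k_z\ot\cln_z\subseteq\clq_p$ for $z\in\D$.

For a finite Blaschke product $\psi$ we use the standard unitary
\begin{equation}\label{eq-wold}
\clq_\psi\ot H^2(\D)\to H^2(\D),\qquad s\ot h\mapsto s\cdot(h\circ\psi).
\end{equation}
It carries $\clq_\psi\ot k_t$ onto $H^2(\D)\ominus(\psi-t)H^2(\D)$. The shift
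commutes with $M_\psi$, so it corresponds to multiplication by a bounded
holomorphic matrix function $A_\psi$.

We begin with two lemmas that give the sufficiency of (i) and (ii).

\begin{Lemma}\label{lem-lens-kernel}
If $t\mapsto(\alpha(t),\beta(t))$ parametrizes a lens as above, then
\begin{equation}\label{eq-kernel}
\frac{1-t\bar t'}{(1-\alpha(t)\ov{\alpha(t')})(1-\beta(t)\ov{\beta(t')})}
\end{equation}
is a positive semidefinite kernel on $\D$.
\end{Lemma}

\begin{proof}
Composing $\alpha$ and $\beta$ with automorphisms of $\D$ does not affect the
conclusion, so assume that $\alpha(0)=\beta(0)=0$. Let $E=v(\D)\cap\T$. If $E$
is empty, then $\beta$ is a rotation and there is nothing to prove. So let
$E\neq\emptyset$.

The function $a(z)=z/u(z)$ is holomorphic on $\D$. For $\rho<1$ the set
$\{|u|\le\rho\}$ is compact, so $|a|\le1$ by the maximum principle. Since
$\alpha(t)=t\,a(\alpha(t))$, the kernel
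$L(t,t')=(1-t\bar t')/(1-\alpha(t)\ov{\alpha(t')})$ satisfies
\[
1-L(t,t')=t\bar t'\,
\frac{1-a(\alpha(t))\ov{a(\alpha(t'))}}{1-\alpha(t)\ov{\alpha(t')}}.
\]
Hence $1-L$ is positive semidefinite on $\D$.

Let $t\in\D$ tend to a point $v(w_0)\in E$. Since $v$ is open,
$\beta(t)\to w_0$. Since $\Gamma$ is closed in $\D^2$, it follows that
$|\alpha(t)|\to1$. By reflection, $\alpha$ extends to a univalent meromorphic
function on $O=(\C\cup\{\infty\})\setminus(\T\setminus E)$, with
$\alpha(\infty)=\infty$. With $s=1/\bar t'$ we have
\[
L(t,t')=\frac{\alpha(s)}{s}\cdot\frac{s-t}{\alpha(s)-\alpha(t)} .
\]
So $L$ extends to $O\times O$, holomorphically in $t$ and $\bar t'$. Also
$L(t,t)\ge0$ on $O$, because $|\alpha(t)|>1$ when $|t|>1$.

Now $v(\D)\subseteq O$. The function $R(w,w')=1-L(v(w),v(w'))$ is holomorphic
in $w$ and $\bar w'$ on $\D\times\D$, and it is positive semidefinite near
$0$. Its matrix of Taylor coefficients is therefore positive semidefinite. So
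$R(w,w')=\la\rho(w),\rho(w')\ra$ for a holomorphic map $\rho:\D\to\ell^2$, and
$\|\rho(w)\|^2=R(w,w)\le1$. Consequently $(1-R(w,w'))/(1-w\bar w')$ is
positive semidefinite. Put $w=\beta(t)$ and $w'=\beta(t')$ to finish the
proof.
\end{proof}

\begin{Lemma}\label{lem-suff}
If $p$ satisfies \textup{(i)} or \textup{(ii)}, then $\clq_p$ is exceptional.
\end{Lemma}

\begin{proof}
In case (i) put $\varphi(z)=z$, $\alpha(t)=t$ and $\beta=g$. Then in both
cases the map $(\alpha,\beta):\D\to\D^2$ is proper and the kernel
\eqref{eq-kernel} is positive semidefinite. Using \eqref{eq-wold} in each
variable, let
\[
\mathcal R_t=\clq_\varphi\ot\clq_\psi\ot k_{\alpha(t)}\ot k_{\beta(t)}
\qquad(t\in\D).
\]
These spaces span $\clq_p$, by Lemma~\ref{lem-closure}. Indeed, in case (i) we
have $\mathcal R_t=k_t\ot\cln_t$, and $p$ has no factor depending on $z$
alone. In case (ii), for all but finitely many $t$, the space $\mathcal R_t$
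is spanned by the kernels at the points of $Z(p)$ that lie over
$(\alpha(t),\beta(t))$, and $p$ is square-free.

Let $f$ be a matrix-valued polynomial. On $\mathcal R_t$, tensored with the
coefficient space, $f(C)^*$ acts as $\Theta(t)^*$, where
\[
\Theta(t)=f\big(A_\varphi(\alpha(t))\ot I,\ I\ot A_\psi(\beta(t))\big).
\]
Let $c=\sup_\D\|\Theta\|$. The kernel
$(c^2-\Theta(t)\Theta(t')^*)/(1-t\bar t')$ is positive semidefinite. So is its
product with \eqref{eq-kernel}, and this means that $\|f(C)\|\le c$. On the
other hand, unit vectors in $\mathcal R_t$ tend weakly to zero as $|t|\to1$.
By the maximum principle,
\[
c=\limsup_{|t|\to1}\|\Theta(t)\|\le\|f(C)\|_e .
\]
Now apply Lemma~\ref{lem-criterion}.
\end{proof}

We turn to necessity. \textsf{In the next four lemmas, $p$ is a contracted
polynomial that depends on both variables, $\clq=\clq_p$ is exceptional, and
$W$ and $V$ are as in Lemma~\ref{lem-dilation}.}

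By part (c) of that lemma, $\clh=\clh_0\oplus\clh_1\oplus\clh_2$, where the
summands reduce $W$. On $\clh_0$ both isometries are unitary. On $\clh_i$,
$i=1,2$, the isometry $W_i$ is unitary and the other one is a shift. Let $P_i$
be the projection onto $\clh_i$. The minimal unitary dilation of $C_i$ is
absolutely continuous, so $V\clq$ is orthogonal to the singular unitary part
of $W_i$. These parts reduce $W$, and we discard them. We may then regard
$\clh_1$ as a subspace of $L^2(\T;\ell^2)\ot H^2(\D)$. Its elements are
functions $h(\zeta,\omega)$, on which $W_1$ and $W_2$ act as multiplication by
$\zeta$ and $\omega$. The space $\clh_2$ has a similar description.

Put $\clk=\ker p(W)^*$ and $T_i=P_\clk W_i|_\clk$. The projections $P_i$ leave
$\clk$ invariant, and $V\clq\subseteq\clk$ by Lemma~\ref{lem-dilation}(b). We
have $p(T)=0$ and $V^*f(T)V=f(C)$. For $i=1,2$ the space
$\clk\cap(\clh_0\oplus\clh_i)$ reduces $W_i$, so $T_i$ is unitary on it. Also,
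for $h\in\clh_1$,
\begin{equation}\label{eq-K1}
h\in\clk\quad\Longleftrightarrow\quad
h(\zeta,\cdot)\in\ell^2\ot\cln_\zeta\ \text{ for almost every }\zeta\in\T .
\end{equation}

\begin{Lemma}\label{lem-one-face}
If $P_1V=0$ or $P_2V=0$, then $p$ satisfies \textup{(i)}.
\end{Lemma}

\begin{proof}
By symmetry let $P_2V=0$. Let $\clm$ be the smallest $T$-invariant subspace
containing $V\clq$. Then $T_1|_\clm$ is an isometry, and
$(T_i|_\clm)^*V=VC_i^*$. In the Wold decomposition
$\clm=(H^2(\D)\ot\mathcal E)\oplus\clm_u$ of $T_1|_\clm$, the unitary part
$\clm_u$ is invariant under $T_2$. So the compression of $T_2$ to
$H^2(\D)\ot\mathcal E$ is multiplication by a holomorphic operator function
$\Psi$, with
\[
\|\Psi(z)\|\le1,\qquad p(z,\Psi(z))=0\qquad(z\in\D).
\]
For $s\in\cln_z$, the vector $V(k_z\ot s)$ is an eigenvector of
$(T_1|_\clm)^*$ with eigenvalue $\bar z$. It therefore has the form
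$k_z\ot Xs$. Comparing inner products shows that $X$ is a well defined
isometry on the span of all the spaces $\cln_z$. If $S$ is the shift on
$H^2(\D)$, then $\Psi(z)^*Xs=XS^*s$ for $s\in\cln_z$.

Suppose that $s$ and $ws$ both lie in $\cln_a$, where $a\in\D$. Then
$\Psi(a)^*X(ws)=Xs$, and hence $\Psi(a)Xs=X(ws)$, since no norm is lost. The
holomorphic function $z\mapsto\Psi(z)Xs$ thus attains its maximum norm at $a$.
It must be constant:
\begin{equation}\label{eq-max}
\Psi(z)Xs=X(ws)\qquad(z\in\D).
\end{equation}

Let $\mathcal D$ be the set of $z\in\D$ for which $p(z,\cdot)$ has no zero on
$\T$. It is dense, because $p$ has no factor $w-\eta$ with $\eta\in\T$. For
$z\in\mathcal D$ we have $b_z(\Psi(z))=0$. By \eqref{eq-max}, the vectors
\[
\Psi(z)^jX(1/\tilde b_a)=X(w^j/\tilde b_a),\qquad0\le j<d(a),
\]
are linearly independent. So $d(a)\le d(z)$ for all $a\in\D$ and
$z\in\mathcal D$. Hence $d$ is bounded on $\D$, and it equals its maximum
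$m\ge1$ on $\mathcal D$.

Fix $a\in\mathcal D$. It follows that $X\cln_a$ is invariant under $\Psi(z)$
for $z\in\mathcal D$, and so for all $z\in\D$. Let
$A(z)=X^*\Psi(z)X|_{\cln_a}$. We have $\cln_a=\clq_{\psi_0}$, where
$\psi_0=b_a/\tilde b_a$. By \eqref{eq-max}, the contraction $A(z)$ is
multiplication by $w$ on the orthogonal complement of $S^*\psi_0$ in $\cln_a$.
It maps this subspace isometrically onto the orthogonal complement of
$1-\ov{\psi_0(0)}\psi_0$. These two vectors have the same norm, so
\[
A(z)S^*\psi_0=g(z)\big(1-\ov{\psi_0(0)}\psi_0\big)
\]
for a holomorphic function $g$ with $|g|\le1$. Put
\[
r_z=\tilde b_a\Big(\psi_0-\psi_0(0)-g(z)\big(1-\ov{\psi_0(0)}\psi_0\big)\Big).
\]
This is a polynomial in $w$ of degree $m$, with leading coefficient
$1-|\psi_0(0)|^2$. Since $wS^*\psi_0=\psi_0-\psi_0(0)$, the operator $A(z)$
acts on the numerators in \eqref{eq-fibre} as multiplication by $w$ modulo
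$r_z$. Its minimal polynomial is therefore $r_z$, up to a constant factor.

For $z\in\mathcal D$ we conclude that $b_z$ is a constant multiple of $r_z$.
So the zeros of $p(z,\cdot)$ in $\D$ are those of $\psi-g(z)$, with
multiplicity, where $\psi=(\psi_0-\psi_0(0))/(1-\ov{\psi_0(0)}\psi_0)$. In
particular $g$ maps $\D$ into $\D$. Neither $p$ nor $\psi(w)-g(z)$ vanishes on
a disc $\{z\}\times\D$, so the two functions have the same divisor in $\D^2$.
\end{proof}

Put $m=\sup_\D d$. We claim that
\begin{equation}\label{eq-span}
\bigvee\{\cln_z:\ z\in\D,\ d(z)=m\}=H^2(\D).
\end{equation}
This is clear if $m=\infty$. If $m<\infty$, the set $\{d=m\}$ is open. The
zeros of $b_z$ cannot all be locally constant on it, since $p$ would then be a
function of $w$ alone. So the span contains $k_w$ for uncountably many $w$,
which proves the claim.

By \eqref{eq-span}, the spaces $M_1^k\clq$, $k\ge0$, span $H^2(\D^2)$. The
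same is true for $M_2$. The uniqueness of the minimal isometric dilation of a
single contraction now gives isometries
\[
V_1,V_2:H^2(\D^2)\to\clh,\qquad V_i|_\clq=V,\qquad V_iM_i=W_iV_i .
\]
Since $\clk\cap(\clh_0\oplus\clh_i)$ reduces $W_i$,
\begin{equation}\label{eq-range}
(P_0+P_i)V_i\ \text{ has its range in }\clk\qquad(i=1,2).
\end{equation}
Define anti-holomorphic functions $F,G:\D\to\clh$ by
\[
F(z)=(I-\bar zW_1)V_2(k_z\ot1),\qquad G(w)=(I-\bar wW_2)V_1(1\ot k_w).
\]

\begin{Lemma}\label{lem-equalizer}
$Z(p)=\{(z,w)\in\D^2:F(z)=G(w)\}$.
\end{Lemma}

\begin{proof}
Let $x=(z,w)$. The invertible operator $(I-\bar zW_1)(I-\bar wW_2)$ sends
$V_2k_x$ to $F(z)$ and $V_1k_x$ to $G(w)$. So $F(z)=G(w)$ if and only if
$V_1k_x=V_2k_x$. This certainly holds for $x\in Z(p)$, since then
$k_x\in\clq$.

Conversely, suppose that $y=V_1k_x=V_2k_x$. Then $y\in\clk$ by
\eqref{eq-range}, and $y$ lies in the space
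$\clm'=\bigvee_{\alpha\in\N^2}W^\alpha V\clq$. For $h\in\clm'$ we have
\[
\la W_ih,V_iy'\ra=\la h,V_iM_i^*y'\ra\qquad(y'\in H^2(\D^2)).
\]
Indeed, for $y'\in\clq$ this follows from Lemma~\ref{lem-dilation}(a), and for
$y'\in M_i^k\clq$ with $k\ge1$ it holds because $W_i$ is an isometry. Taking
$y'=k_x$ gives $\la W_1h,y\ra=z\la h,y\ra$ and $\la W_2h,y\ra=w\la h,y\ra$.
Hence
\[
p(x)\|y\|^2=\la p(W)y,y\ra=0,
\]
and so $p(x)=0$.
\end{proof}

\begin{Lemma}\label{lem-pullback}
Suppose that $P_1V\ne0$ and $P_2V\ne0$. Then $p$ is square-free, and there are
finite Blaschke products $\varphi,\psi$ and a square-free contracted
polynomial $q$ such that
\[
Z(p)=(\varphi\times\psi)^{-1}(Z(q)).
\]
Moreover, $Z(q)$ is the graph of a biholomorphic map between two open subsets
of $\D$.
\end{Lemma}

\begin{proof}
{\sf Step I:} \emph{There is a point $\zeta_0\in\T$ with
$d(\zeta_0)=m<\infty$.}

For $z\in\D$ with $d(z)=m$, put $\xi_z=V(k_z\ot1/\tilde b_z)$. By
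\eqref{eq-isom},
\[
W_2^j\xi_z=V(k_z\ot w^j/\tilde b_z)\in\clk\qquad(0\le j<m).
\]
By \eqref{eq-K1} and \eqref{eq-fibre}, for almost every $\zeta$ the function
$\tilde b_\zeta\cdot(P_1\xi_z)(\zeta,\cdot)$ is a polynomial of degree at most
$d(\zeta)-m$, and it is zero if $d(\zeta)<m$.

Suppose that $d<m$ everywhere on $\T$. Then $P_1V(k_z\ot s)=0$, and hence
$P_1V_1(1\ot s)=0$, for all such $z$ and all $s\in\cln_z$. By \eqref{eq-span},
$P_1V_1=0$, contrary to assumption. So $d(\zeta_0)\ge m$ for some
$\zeta_0\in\T$. Thus $m$ is finite, and $d(\zeta_0)=m$ by semicontinuity. We
also see that for almost every $\zeta$ with $d(\zeta)=m$,
\begin{equation}\label{eq-rank-one}
(P_1\xi_z)(\zeta,\omega)=e_z(\zeta)/\tilde b_\zeta(\omega),\qquad
e_z(\zeta)\in\ell^2 .
\end{equation}
As $m<\infty$, the polynomial $p$ has no factor depending on $z$ alone. By
symmetry it has none depending on $w$ alone.

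\smallskip
{\sf Step II:} \emph{There is a Blaschke product $\psi$ of degree $m$ such
that, for $z\in\D$ near $\zeta_0$, the zeros of $b_z$ form a fibre of $\psi$.}

Choose a small disc $D\ni\zeta_0$ that is invariant under
$\lambda\mapsto1/\bar\lambda$. For $\lambda$ in a neighbourhood of $\ov D$ we
can write $p(\lambda,\cdot)=b_\lambda c_\lambda$. Here $b_\lambda$ is monic of
degree $m$ with its zeros in $\D$, the polynomials $b_\lambda$ and $c_\lambda$
are coprime, and their coefficients are holomorphic in $\lambda$. By the
maximality of $m$, this agrees with our earlier notation when $|\lambda|\le1$.
Put $b^\sharp_\lambda=\tilde b_{1/\bar\lambda}$. This polynomial depends
holomorphically on $\lambda$, has no zeros in $\ov\D$, and equals
$\tilde b_\lambda$ when $|\lambda|=1$.

Fix $z,z'\in D\cap\D$ and $0\le j\le m-2$. Choose polynomials $h_\lambda(w)$,
depending holomorphically on $\lambda$, such that
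\[
h_\lambda\equiv0\pmod{c_\lambda},\qquad
h_\lambda\equiv w^jb_\lambda^\sharp\pmod{b_\lambda}.
\]
For $\lambda\in D$ with $|\lambda|>1$, consider
\[
H(\lambda)=\big\la(T_1-\lambda)^{-1}h_\lambda(T_2)\xi_{z'},\,
W_2^{m-1}\xi_z\big\ra .
\]
On $\T$, the complex conjugate of $w^{m-1}/\tilde b_z$ is $w/b_z$. Computing
in $\clq$, we therefore find that
\begin{equation}\label{eq-H}
H(\lambda)=\frac{k_{z'}(z)}{z-\lambda}\cdot\frac1{2\pi i}
\int_\T\frac{h_\lambda(w)\,dw}{\tilde b_{z'}(w)b_z(w)} .
\end{equation}

We claim that $H$ extends holomorphically to $D$. Since $p(T)=0$, we have
\begin{equation}\label{eq-resolvent}
p(\lambda,T_2)=(T_1-\lambda)\,r(\lambda,T_1,T_2)
\end{equation}
for some polynomial $r$. On $\clk\cap(\clh_0\oplus\clh_2)$ the operator $T_2$
is unitary, so $b_\lambda(T_2)$ is invertible there and
\[
(T_1-\lambda)^{-1}c_\lambda(T_2)=r(\lambda,T_1,T_2)\,b_\lambda(T_2)^{-1}.
\]
Hence the contribution of this space to $H$ extends holomorphically to $D$.
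The contribution of $\clh_1$ is an integral over $\zeta\in\T$, and the part
over $\T\setminus D$ is plainly holomorphic for $\lambda\in D$. By
\eqref{eq-rank-one}, the remaining part equals
\[
\int_{\T\cap D}\la e_{z'}(\zeta),e_z(\zeta)\ra\,
\frac{\Lambda(\zeta,\lambda)}{\zeta-\lambda}\,d\sigma(\zeta),
\quad\text{where}\quad
\Lambda(\zeta,\lambda)=\frac1{2\pi i}\int_\T
\frac{h_\lambda\,dw}{b^\sharp_\zeta\,b_\zeta}.
\]
The function $\Lambda$ is holomorphic near $\ov D\times\ov D$. Moreover
$\Lambda(\lambda,\lambda)=\frac1{2\pi i}\int_\T w^jb_\lambda^{-1}\,dw=0$,
because $j\le m-2$. So $\Lambda(\zeta,\lambda)/(\zeta-\lambda)$ is holomorphic
as well, and the claim follows.

The integral in \eqref{eq-H} must therefore vanish at $\lambda=z$. That is,
\[
\int_\T\frac{b_z^\sharp}{\tilde b_{z'}}\cdot\frac{w^j\,dw}{b_z}=0
\qquad(0\le j\le m-2).
\]
The residue pairing on the $m$-dimensional algebra $\C[w]/(b_z)$ is
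non-degenerate, and the annihilator of the polynomials of degree at most $m-2$
consists of the constants. So $b_z^\sharp/\tilde b_{z'}$ is congruent modulo
$b_z$ to a constant, necessarily non-zero. (For $m=1$ this is automatic.) All
three polynomials have degree at most $m$, so $\tilde b_{z'}$ lies in the span
of $b_z^\sharp$ and $b_z$. Taking $z'=z$ shows that this is also the span of
$\tilde b_z$ and $b_z$. On reflecting, we get
\[
b_{z'}\in\operatorname{span}\{b_z,\tilde b_z\}\qquad(z'\in D\cap\D).
\]
Keep $z$ fixed and put $\psi=b_z/\tilde b_z$. Then the zeros of $b_{z'}$ are
the solutions of $\psi(w)=g(z')$, for a holomorphic map $g:D\cap\D\to\D$. This
map is not constant, since $p$ has no factor depending on $w$ alone.

\smallskip
{\sf Step III:} By Lemma~\ref{lem-equalizer}, $G$ is constant on the fibres of
$\psi$ over the open set $g(D\cap\D)$. The function
\[
t\mapsto\sum_{w,w'\in\psi^{-1}(t)}\|G(w)-G(w')\|^2
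\]
is real analytic off the critical values of $\psi$. Hence $G$ is constant on
every fibre of $\psi$. By Lemma~\ref{lem-equalizer} again, each set
$\{w:(z,w)\in Z(p)\}$ is a union of fibres of $\psi$. By symmetry, there is a
finite Blaschke product $\varphi$ with the corresponding property in the first
variable. Thus $Z(p)=(\varphi\times\psi)^{-1}(Z(q))$, where $q$ is the
square-free polynomial defining the image of the algebraic curve $p=0$ under
$\varphi\times\psi$.

The projection of $Z(p)$ to the first variable is open. Off a finite set of
values of $z$, each fibre of $\psi$ that occurs over $z$ consists of $m$
distinct points. Since $d\le m$, only one fibre occurs, and the corresponding
zeros of $p(z,\cdot)$ are simple. So $p$ is square-free and, by openness,
$Z(q)$ projects injectively to the first variable. By symmetry it projects
injectively to the second, and the last assertion follows.
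\end{proof}

\begin{Lemma}\label{lem-lens}
Suppose that $P_1V\ne0$ and $P_2V\ne0$, that $p$ is square-free, and that
$Z(p)$ is the graph of a biholomorphic map $\gamma:\Omega\to\Omega'$ between
open subsets of $\D$. Then $Z(p)$ is a lens.
\end{Lemma}

\begin{proof}
Now $d\le1$ on $\ov\D$. When $d(\zeta)=1$, let $w(\zeta)$ be the zero of
$b_\zeta$. By \eqref{eq-K1}, the elements of $\clk\cap\clh_1$ have the form
$e(\zeta)/(1-\ov{w(\zeta)}\omega)$. On this space $T_1$ and $T_2$ act as
multiplication by $\zeta$ and $w(\zeta)$. Similarly, on $\clk\cap\clh_2$ they
act as multiplication by $z(\eta)$ and $\eta$, where $\eta\in\T$ and $z(\eta)$
is the zero of $p(\cdot,\eta)$ in $\D$. In particular $T_1$ is normal. It has
no eigenvalues on $\T$, as the singular unitary parts were discarded.

\smallskip
{\sf Step I:} \emph{The map $\gamma$ extends meromorphically to $\D$.}

By \eqref{eq-range},
\[
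(P_1G(w))(\zeta,\omega)
=e_w(\zeta)\,\frac{1-\bar w\omega}{1-\ov{w(\zeta)}\omega},
\]
and $e_w$ is not zero for all $w$, since $P_1V_1\neq0$. The first two Taylor
coefficients in $\omega$ are $e_w$ and $(\ov{w(\zeta)}-\bar w)e_w$. So there
are bounded operators $L_0,L_1$ on $\clh$, with values in $L^2(\T;\ell^2)$,
such that $L_0G(w)=e_w$ and $L_1G(w)=\bar we_w$. For a suitable vector $e$,
the holomorphic functions
\[
f_i(z)=\la e,L_iF(z)\ra,\qquad g_i(w)=\la e,L_iG(w)\ra\qquad(i=0,1)
\]
on $\D$ satisfy
\begin{equation}\label{eq-common}
g_0\not\equiv0,\qquad g_1=wg_0,\qquad f_i=g_i\circ\gamma\ \text{ on }\Omega .
\end{equation}
The last identity comes from Lemma~\ref{lem-equalizer}. Thus $f_1/f_0$ is a
meromorphic extension of $\gamma$, which we again denote by $\gamma$.

Since $p(z,\gamma(z))=0$, we have $\Omega=\{|\gamma|<1\}$. As $\gamma$ is
injective on $\Omega$, it has no critical points on $\{|\gamma|=1\}$. So
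$\partial\Omega\cap\D=\{|\gamma|=1\}$ is a regular analytic curve, with
$\Omega$ on one side of it. This curve is semialgebraic, so its closure meets
$\T$ in a finite set $\Sigma$. Near any other point of $\T$, the set $\Omega$
either is empty or coincides with $\D$.

\smallskip
{\sf Step II:} \emph{A functional calculus.}

Let $Y$ be the set of $z\in\ov\D$ such that $p(z,\cdot)$ has a zero in
$\ov\D$. The projection of the curve $p=0$ to the second variable is open, so
$Y\cap\D=\{|\gamma|\le1\}$. Thus $Y$ is a compact semialgebraic set with
interior $\Omega$, and the spectrum of $T_1$ lies in $\partial Y$. By
\eqref{eq-resolvent}, for $\lambda\notin Y$ the operator $(T_1-\lambda)^{-1}$
belongs to the closed unital algebra generated by $T_1$ and $T_2$. For
$x=(z,w)\in Z(p)$ the map $A\mapsto\la AVk_{x'},Vk_x\ra/k_{x'}(x)$, where
$x'=(z',w')\in Z(p)$, is a character of this algebra that sends $T_1$ to $z$.
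Hence
\begin{equation}\label{eq-calculus}
\la f(T_1)Vk_{x'},Vk_x\ra=f(z)\,k_{x'}(x)\qquad(x,x'\in Z(p))
\end{equation}
for every rational function $f$ with poles off $Y$.

The complement of $Y$ has finitely many components. By Mergelyan's theorem
\cite[Chapter II]{Ga}, every function that is continuous on $Y$ and
holomorphic on $\Omega$ is a uniform limit of such rational functions. It
follows that \eqref{eq-calculus} holds for every bounded continuous $f$ on
$Y\setminus\Sigma$ that is holomorphic on $\Omega$. To see this, multiply $f$
by $\prod_{\zeta\in\Sigma}(z-\zeta)/(z-(1+\epsilon)\zeta)$ and let
$\epsilon\downarrow0$.

\smallskip
{\sf Step III:} \emph{The set $\Omega$ is connected and simply connected.}

Let $f$ be the indicator function of the closure of a component of $\Omega$.
It is continuous on $Y\setminus\Sigma$, and $f(T_1)$ is self-adjoint. Since
$k_{x'}(x)\ne0$, \eqref{eq-calculus} gives $f(z)=f(z')$ for all
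$z,z'\in\Omega$. So $\Omega$ is connected.

Suppose that some smooth Jordan curve in $\Omega$ bounds a domain $D_1$ that
is not contained in $\Omega$. Let $\rho<1$ be the maximum of $|\gamma|$ on
this curve. By the argument principle, $\gamma$ takes all values in
$\Delta=\{|w|>\rho\}\cup\{\infty\}$ equally often in $D_1$. It takes some of
them, and it takes those in $\D$ at most once. So $\gamma$ has a holomorphic
inverse $\delta:\Delta\to D_1$. By \eqref{eq-common}, $f_i\circ\delta$ extends
$g_i$ holomorphically to the Riemann sphere. Then $g_0$ and $g_1$ are both
constant, which contradicts \eqref{eq-common}.

\smallskip
{\sf Step IV:} Let $u:\Omega\to\D$ be a Riemann map. By reflection it extends
analytically and injectively to $\ov\Omega\setminus\Sigma$. Put $u=1$ on the
rest of $Y\setminus\Sigma$. Then $u(T_1)$ is unitary, and \eqref{eq-calculus}
applies to all powers of $u$. Fix $x=(z,w)$ and $x'=(z',w')$ in $Z(p)$, and
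write $t=u(z)$, $t'=u(z')$. Comparing moments, we see that the spectral
measure of $u(T_1)$ for the pair of vectors $Vk_{x'},Vk_x$ is
\[
k_{x'}(x)\,\frac{1-t\bar t'}{(1-t\bar\tau)(1-\bar t'\tau)}\,d\sigma(\tau).
\]

We compute part of this measure in a second way. Since $P_2V\ne0$, the curve
$\{|\gamma|=1\}$ is not empty. Take a small arc of it on which $u\ne1$, and
parametrize it as $z(\eta)$, with $\eta$ in an arc of $\T$. Put
$\tau=\tau(\eta)=u(z(\eta))$. The spectral subspace of $T_1$ for this arc lies
in $\clh_2$. Regard $a_z=P_2V_2(k_z\ot1)$ as a vector-valued function of
$\eta\in\T$. It is a power series in $\bar z$ whose coefficients have norm at
most one. So for almost every $\eta$, the map $z\mapsto a_z(\eta)$ is
anti-holomorphic on \emph{all} of $\D$. Also
$(P_2Vk_x)(\eta)=a_z(\eta)/(1-\bar w\eta)$. Comparing densities gives
\begin{equation}\label{eq-density}
\la a_{z'}(\eta),a_z(\eta)\ra=\Big|\frac{d\tau}{d\eta}\Big|\,
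\frac{1-t\bar t'}{(1-z\bar z')(1-w\bar w')}\cdot
\frac{(1-w\bar\eta)(1-\bar w'\eta)}{(1-t\bar\tau)(1-\bar t'\tau)} .
\end{equation}
For almost every $\eta$ in the arc, this holds for $z,z'$ in a countable dense
subset of $\Omega$, and hence for all $z,z'\in\Omega$. Fix such an $\eta$.

The left side of \eqref{eq-density} is holomorphic in $z\in\D$, and
$w=\gamma(z)$ is meromorphic on $\D$. So $(1-t\bar t')/(1-t\bar\tau)$, and
with it $t=u(z)$, extends meromorphically from $\Omega$ to $\D$. The identity
\eqref{eq-density} persists for these extensions. Taking $z'=z$ gives
\[
\frac{1-|u|^2}{1-|\gamma|^2}\ge0
\]
on a dense subset of $\D$. By the open mapping theorem, $|u(z)|<1$ implies
$|\gamma(z)|<1$, that is, $z\in\Omega$. Hence $u$ takes every value in $\D$
exactly once.

By symmetry, the Riemann map $u\circ\gamma^{-1}$ of $\Omega'$ extends to a
meromorphic function $v$ on $\D$ with the same property. Then
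$Z(p)=\{u(z)=v(w)\in\D\}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-alg}]
Sufficiency is Lemma~\ref{lem-suff}. Conversely, let $\clq=[I]^\perp$ be
exceptional. Write $I=pL$, where $p$ is the greatest common divisor of $I$.
The ideal $L$ has finite codimension, so $[p]\ominus[I]$ is finite
dimensional. It contains the range of $p(C)$. By Lemma~\ref{lem-criterion},
$p(C)=0$. Thus $P_\clq p=0$ and $[I]=[p]$. By Lemma~\ref{lem-closure} we may
take $p$ to be contracted.

If $p$ depends on one variable only, then (i) holds with $g=0$. If $p$ depends
on both variables, then by Lemmas~\ref{lem-one-face} and~\ref{lem-pullback}
either (i) holds, or $p$ is square-free and
$Z(p)=(\varphi\times\psi)^{-1}(Z(q))$ with $q$ as in Lemma~\ref{lem-pullback}.

In the latter case $\clq_p$ and $\clq_q$ are spanned by kernel functions, by
Lemma~\ref{lem-closure}. So \eqref{eq-wold} identifies $\clq_p$ with
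$\clq_\varphi\ot\clq_\psi\ot\clq_q$. Under this identification, the operators
$\varphi(C_1),\psi(C_2)\in B(\clq_p)$ become finite ampliations of the
coordinate operators of $\clq_q$. By Lemma~\ref{lem-criterion}, $\clq_q$ is
exceptional. Now apply Lemmas~\ref{lem-one-face} and~\ref{lem-lens} to $q$.
Either $q$ satisfies (i), and then so does $p$, or $Z(q)$ is a lens, and then
$p$ satisfies (ii).
\end{proof}

\section{Distinguished varieties, homogeneous polynomials and lines}

Recall that $Z(p)$ is \emph{distinguished} if its closure meets
$\partial\D^2$ only in $\T^2$. The corresponding quotient modules are
essentially normal \cite{GWZ}.

\begin{Corollary}
Let $p$ be contracted, with $Z(p)$ distinguished. Then $\clq_p$ is exceptional
if and only if there are finite Blaschke products $\varphi,\psi$ such that
$p(z,w)/(\varphi(z)-\psi(w))$ is holomorphic and zero-free on $\D^2$.
\end{Corollary}

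\begin{proof}
Such a polynomial satisfies (i). Conversely, in case (i) we have $|g(z)|\to1$
as $|z|\to1$, so $g$ is a finite Blaschke product. In case (ii) the univalent
maps $\alpha$ and $\beta$ are proper, so they are automorphisms of $\D$. Then
$Z(p)$ is the zero set of $u(\varphi(z))-v(\psi(w))$, a function without
multiple factors.
\end{proof}

The next corollary needs no essential normality. It contains the answer to the
question in \cite{DGS}; compare also \cite{WZ1}.

\begin{Corollary}
Let $p$ be homogeneous of degree $m\ge1$. Then $\clq_p$ is exceptional if and
only if $p=az^m+bw^m$ for some $a,b\in\C$.
\end{Corollary}

\begin{proof}
If $p=az^m+bw^m$ and, say, $|a|\le|b|$, then (i) holds with $\psi(w)=w^m$.
Conversely, let $\clq_p$ be exceptional. In both cases of
Theorem~\ref{thm-alg}, after possibly interchanging the variables, each
non-empty set $\{w:(z,w)\in Z(p)\}$ is a fibre of $\psi$. So $z$ does not
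divide $p$, and the fibre over $z=0$ is $\{0\}$. Hence $\psi$ is an
automorphism of $\D$ composed with a power of $w$. For small $z\neq0$, the $m$
zeros of $p(z,\cdot)$ form a fibre of $\psi$, counted with multiplicity. Thus
$p(z,w)=bw^m+c(z)$, and the result follows by homogeneity.
\end{proof}

\begin{Example}\label{ex-line}
Let $p=z-w-c$ with $0<|c|<2$. The curve $Z(p)$ is a copy of the intersection
of the discs $|z|<1$ and $|z-c|<1$, whose corners have the angle
$\vartheta=2\arccos(|c|/2)$. Condition (i) fails, since $Z(p)$ does not
project onto either factor. In (ii), $\varphi$ and $\psi$ must have degree
one. So $\clq_p$ is exceptional if and only if $Z(p)$ is itself a lens.

A M\"obius map carries the two discs to the half-planes $0<\arg\lambda<\pi$
and $\vartheta-\pi<\arg\lambda<\vartheta$. The function
$\lambda^{\pi/\vartheta}$ maps their intersection conformally onto the upper
half-plane, and it continues to each of the two half-planes. Its continuation
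takes every value of the upper half-plane only once precisely when
$\pi^2/\vartheta\le2\pi$, that is, when $\vartheta\ge\pi/2$. Thus the identity
representation of $C^*(\clq_{z-w-c})$ is a boundary representation if and only
if $\sqrt2<|c|<2$.
\end{Example}

Theorem~\ref{thm-inner} holds in every dimension, but the proof of
Theorem~\ref{thm-alg} relies on the slices $\cln_z$ being model spaces of one
variable. We leave open the following question: which algebraic quotient
modules of $H^2(\D^n)$, $n\ge3$, are exceptional?

\end{document}
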